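\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\og}{\operatorname{og}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Enl}{\mathrm{End}_\lambda}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\tK}{\widetilde{\mathcal K}}
\newcommand{\Tau}{\mathsf T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\keywords{Superextension of a group, twinic group, minimal left ideal, compact median algebra, von Neumann problem, Burnside group, small cancellation.}
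\subjclass{Primary 22A15, 20F65; Secondary 20F06, 20F50, 43A07, 54D35.}

\title{Superextensions of Groups without Free Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh and Gavrylkiv described the minimal left ideals of the superextension $\lambda(X)$ of a twinic group $X$ in terms of twin sets. Amenable groups and torsion groups are twinic, and the free group $F_2$ is not. We find the exact class of groups for which their description is valid, and we solve the von Neumann problem for this class.

Join two subsets of $X$ by an edge if they are disjoint and each of them has two left shifts covering $X$. Let $\og(X)$ be the length of a shortest odd cycle in this graph. We prove that $\og(X)=3$ if and only if $X$ contains $F_2$. At the other extreme, $\og(X)=\infty$ if and only if the description of Banakh and Gavrylkiv holds for $X$, and also if and only if every action of $X$ on a compact locally convex median algebra preserves a cube. For a normal subgroup $N$ we have $\og(X)=\min\{\og(N),\og(X/N)\}$. Every odd number $n\ge3$ equals $\og(X)$ for some finitely generated group $X$. In particular, a group without non-abelian free subgroups can act on a compact zero-dimensional median algebra with no invariant probability measure.

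We also answer both permanence questions of Banakh and Gavrylkiv: subgroups of twinic groups are twinic, but the product of two finitely generated twinic groups need not be.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Much of the combinatorics of partitions of a group $X$ is governed by the minimal ideal of the semigroup $\beta(X)$ of ultrafilters, see \cite{HS}. A maximal linked system, like an ultrafilter, contains one cell of every partition of $X$ into two pieces. These systems form the {\em superextension} $\lambda(X)$, a compact right-topological semigroup with the multiplication
$$\mathcal A\circ\mathcal B=\big\{A\subset X:\{x\in X:x^{-1}A\in\mathcal B\}\in\mathcal A\big\}.$$

In \cite{BG} Banakh and Gavrylkiv determined the minimal left ideals of $\lambda(X)$ for twinic groups. A proper left-invariant ideal $\I$ of subsets of $X$ is {\em twinic} if the inclusions $xA\subset X\setminus A\subset yA$ modulo $\I$ always imply $xA=yA$ modulo $\I$. A group is {\em twinic} if it carries such an ideal. Their main theorem \cite[18.5]{BG} says that for such a group a natural homomorphism
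$$\Phi_{\tK}:\lambda(X)\to\prod_{K\in\tK}\End(\Tau_K),$$
recalled in Section~\ref{s2}, identifies each minimal left ideal of $\lambda(X)$ with a minimal left ideal of the product. They proved that amenable groups and groups with periodic commutators are twinic and that $F_2$ is not. They asked whether the class is closed under subgroups and products \cite[6.7, 22.4]{BG}. Later, in a different setting, Bader and Taller \cite{BT} proved that an amenable group acting on a second countable compact locally convex median algebra preserves a cube.

These results raise two questions. For which groups do their conclusions hold? Is a free subgroup the only obstruction? The second is an analogue of von Neumann's problem on amenability, solved by Ol'shanskii \cite{Ol80}. For actions on finite-dimensional CAT(0) cube complexes an alternative of this kind does hold \cite{CS}.

One numerical invariant answers both questions. Call a set $A\subset X$ {\em $2$-large} if $A\cup yA=X$ for some $y\in X$. Let $\mathsf G(X)$ be the graph whose vertices are the 2-large sets and whose edges are the disjoint pairs. The {\em odd girth} $\og(X)\in\{3,5,7,\dots,\infty\}$ is the length of a shortest odd cycle in $\mathsf G(X)$. We call $X$ {\em bipartite} if $\og(X)=\infty$.

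\begin{theorem}\label{A} For a group $X$ the following conditions are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $X$ is bipartite;
\item[\textup{(2)}] $\Phi_{\tK}$ maps each minimal left ideal of $\lambda(X)$ isomorphically onto a minimal left ideal of $\prod_{K\in\tK}\End(\Tau_K)$;
\item[\textup{(3)}] $\lambda(X)$ contains an $X$-invariant cube;
\item[\textup{(4)}] every action of $X$ on a non-empty compact locally convex median algebra has an invariant cube;
\item[\textup{(5)}] every such action has an invariant Borel probability measure.
\end{enumerate}
\end{theorem}

The next theorem locates the bipartite groups. It combines Propositions~\ref{free} and \ref{twinic} with Theorems~\ref{ext} and \ref{values}.

\begin{theorem}\label{B} The odd girth has the following properties:
\begin{enumerate}
\item[\textup{(1)}] $\og(X)=3$ if and only if $X$ contains $F_2$;
\item[\textup{(2)}] $\og(X)=\infty$ for every twinic group $X$;
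\item[\textup{(3)}] $\og(X)$ is the least odd girth of a finitely generated subgroup of $X$;
\item[\textup{(4)}] $\og(X)=\min\{\og(N),\og(X/N)\}$ for every normal subgroup $N\subset X$;
\item[\textup{(5)}] for every odd $n\ge 3$ there is an $n$-generated group $X$ with $\og(X)=n$.
\end{enumerate}
\end{theorem}

So the conclusions of \cite{BG} and \cite{BT} hold for every discrete group obtained from amenable groups and torsion groups by taking subgroups, quotients, extensions and directed unions. They fail for some groups that do not contain $F_2$. Indeed, the conditions $\og(X)\ge5$, $\og(X)\ge7,\dots$ define a strictly decreasing sequence of classes, each closed under these four operations. The first class consists of the groups without $F_2$, and the intersection consists of the bipartite groups. The odd girth resembles the Tarski number, which is $4$ for groups containing $F_2$ and $\infty$ for amenable groups, see \cite{EGS}.

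The twinic groups form a strictly smaller and less stable class, as Lemma~\ref{sub} and Theorem~\ref{product} show.

\begin{theorem}\label{C}
\begin{enumerate}
\item[\textup{(1)}] Every subgroup of a twinic group is twinic.
\item[\textup{(2)}] There are two finitely generated twinic groups whose direct product is not twinic. This product is bipartite.
\end{enumerate}
\end{theorem}

\section{Superextensions and twin sets}\label{s2}

In this section we collect the facts from \cite{BG} that we need, numbered as in the arXiv version. They hold for an arbitrary group $X$. The neutral element is denoted by $e$.

The formula $\Phi_\LL(A)=\{x\in X:x^{-1}A\in\LL\}$ identifies $\lambda(X)$ with the semigroup $\Enl(\mathsf P(X))$ of all self-maps of the power-set $\mathsf P(X)$ that are monotone and commute with left shifts and with complementation \cite[4.1, 4.4]{BG}. A set $A$ is {\em pretwin} if $xA\subset X\setminus A\subset yA$ for some $x,y\in X$. By \cite[16.1]{BG} there is $f_0\in\Enl(\mathsf P(X))$ that fixes each pretwin set and sends every other set to $\emptyset$ or $X$.

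A {\em $2$-cogroup} is a set $K=H^\pm\setminus H$, where $H$ has index 2 in a subgroup $H^\pm\subset X$. Then $H=KK$. Each 2-cogroup lies in a maximal one \cite[7.3]{BG}. We fix a family $\tK$ containing exactly one member of each conjugacy class of maximal 2-cogroups. For $K\in\tK$ put
$$\Tau_K=\{A\subset X:xA=X\setminus A\text{ for all }x\in K\},\quad \Stab(K)=\{x\in X:xKx^{-1}=K\}.$$
If $T$ meets each coset $H^\pm x$ once, then $A\mapsto A\cap T$ is a homeomorphism of $\Tau_K$ onto $\mathsf P(T)$ \cite[12.1]{BG}. Let $\End(\Tau_K)$ be the semigroup of all $\Stab(K)$-equivariant self-maps of $\Tau_K$. Each $\Phi_\LL$ maps $\Tau_K$ into itself, which gives the continuous homomorphism
$$\Phi_{\tK}:\LL\mapsto(\Phi_\LL|\Tau_K)_{K\in\tK}.$$
Every minimal left ideal of $\End(\Tau_K)$ is mapped homeomorphically onto $\Tau_K$ by evaluation at a suitable set $B_K\in\Tau_K$, see the proof of \cite[14.1(8)]{BG}.

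Finally, the minimal left ideals of a compact right-topological semigroup are exactly the right shifts of any one of them. A homomorphism of such semigroups that is injective on one minimal left ideal is injective on all \cite[2.1, 2.2]{BG}.

\section{The odd girth of a group}

In this section we express the odd girth in terms of words and prove the first four items of Theorem~\ref{B}. The graph $\mathsf G(X)$ has no loops, so $\og(X)$ is also the least length of an odd closed walk. We shall often use the implication
\begin{equation}\label{flip}
A\cup yA=X\;\Ra\; y^{\pm1}(X\setminus A)\subset A.
\end{equation}

\begin{definition} Let $n\ge3$ be odd and let $(z_i)$ be letters indexed by $\IZ_n$. A word $z_{i_1}^{\pm1}\cdots z_{i_k}^{\pm1}$, with arbitrary signs, is {\em legal} if $i_{j+1}=i_j\pm1$ for all $j<k$. It is {\em cyclically legal} if moreover $k>0$ and $i_1=i_k\pm1$. A tuple $(z_i)_{i\in\IZ_n}$ in a group is an {\em $n$-frame} if no cyclically legal word in it equals $e$.
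\end{definition}

The following criterion is in the spirit of \cite[6.2]{BG}. The second half of its proof uses the implication graph familiar from 2-satisfiability \cite{APT}.

\begin{proposition}\label{frame} The odd girth $\og(X)$ is the least odd $n\ge 3$ such that $X$ contains an $n$-frame, and is $\infty$ if there is no such $n$.
\end{proposition}

\begin{proof} Let $(A_i)_{i\in\IZ_n}$ be a shortest odd cycle and let $A_i\cup z_iA_i=X$. If $A_{i+1}=X\setminus A_i$, then $A_{i+2}\subset A_i$ is disjoint from $A_{i-1}$, which gives a closed walk of length $n-2$. Hence $A_{i\pm1}\subsetneq X\setminus A_i$. By (\ref{flip}), both $z_i$ and $z_i^{-1}$ map each of the sets $A_{i\pm1}$ onto a proper subset of $A_i$. So a cyclically legal word with first index $i_1$ maps $A_{i_1}$ onto a proper subset of itself, and $(z_i)$ is a frame.

Conversely, let $(z_i)$ be an $n$-frame. On the set $X\times\IZ_n\times\{+,-\}$ draw the arrows
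$$(x,i,+)\to(x,i\pm1,-)\quad\text{and}\quad(x,i,-)\to(z_i^{\pm1}x,i,+).$$
A directed cycle would produce a cyclically legal word equal to $e$. So there is a linear order $<$ on this set that increases along all arrows. Put
$$A_i=\{x\in X:(x,i,-)<(x,i,+)\}.$$
A point $x\in A_i\cap A_{i+1}$ would give
$$(x,i,-)<(x,i,+)<(x,i+1,-)<(x,i+1,+)<(x,i,-).$$
If neither $x$ nor $x'=z_i^{-1}x$ belonged to $A_i$, we would get
$$(x,i,+)<(x,i,-)<(x',i,+)<(x',i,-)<(x,i,+).$$
Thus $A_i\cap A_{i+1}=\emptyset$ and $A_i\cup z_iA_i=X$, so $\og(X)\le n$.
\end{proof}

\begin{proposition}\label{free} A group $X$ contains $F_2$ if and only if $\og(X)=3$.
\end{proposition}

\begin{proof} A basis of a free subgroup of rank 3 in $F_2$ is a 3-frame. Conversely, let $A,B,C$ be pairwise disjoint sets with $A\cup aA=B\cup bB=C\cup cC=X$. By (\ref{flip}), $cA\cup cB\subset C$, so the non-empty sets $A,B,cA,cB$ are pairwise disjoint. The elements $u=ab$ and $v=cuc^{-1}$ satisfy $u(X\setminus B)\subset A$ and $v(X\setminus cB)\subset cA$. By the ping-pong lemma they generate $F_2$.
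\end{proof}

\begin{proposition}\label{twinic} Every twinic group is bipartite.
\end{proposition}

\begin{proof} Let $\I$ be a twinic ideal on $X$, and let $A,B$ be disjoint sets with $A\cup yA=B\cup zB=X$. By (\ref{flip}), $zA\subset B\subset X\setminus A\subset yA$. Hence $B=X\setminus A$ modulo $\I$. Going around an odd cycle, we would get $A=X\setminus A$ modulo $\I$, that is, $X\in\I$.
\end{proof}

\begin{theorem}\label{ext} The odd girth of $X$ is the least odd girth of a finitely generated subgroup of $X$. If $N\subset X$ is a normal subgroup, then
$$\og(X)=\min\{\og(N),\og(X/N)\}.$$
\end{theorem}

\begin{proof} The first statement follows from Proposition~\ref{frame}. So does the inequality $\og(X)\le\min\{\og(N),\og(X/N)\}$, because any lift of a frame is a frame.

For the reverse inequality take an odd cycle $(A_i)_{i\in\IZ_n}$ with $A_i\cup z_iA_i=X$. Let $\mathcal P$ be the family of all left shifts of the sets $A_i$ and $X\setminus A_i$. The inclusions $A_i\supset z_i(X\setminus A_i)$ and $X\setminus A_i\supset A_{i\pm1}$ show that each member of $\mathcal P$ contains a shift of every other member. Call a set $P$ {\em $N$-large} if $P\cup vP=X$ for some $v\in N$. This property passes to supersets and, since $N$ is normal, to shifts. So either all members of $\mathcal P$ are $N$-large or none is.

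In the first case the sets $A_i\cap N$ form a closed walk in $\mathsf G(N)$, and $\og(N)\le n$.

In the second case the family $\{vP:v\in N\}$ is linked for each $P\in\mathcal P$, because $X\setminus P$ is not $N$-large. Let $\M$ be a maximal $N$-invariant linked subfamily of $\mathcal P$. By maximality, each $P\in\mathcal P\setminus\M$ is disjoint from some member of $\M$. Therefore $\M$ contains exactly one of the sets $P$, $X\setminus P$ for each $P\in\mathcal P$. The sets
$$\bar A_i=\{xN:x^{-1}A_i\in\M\}\subset X/N$$
are well defined, and $\bar A_i\cap\bar A_{i+1}=\emptyset$. If $xN\notin\bar A_i\cup z_i\bar A_i$, then $\M$ contains the disjoint sets $x^{-1}(X\setminus A_i)$ and $x^{-1}z_i(X\setminus A_i)$, which is impossible. So the sets $\bar A_i$ are 2-large and $\og(X/N)\le n$.
\end{proof}

\section{Bipartite groups and invariant cubes}

In this section we prove Theorem~\ref{A}. A {\em median algebra} is a set $M$ with a symmetric ternary operation $m$ such that
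$$m(a,a,b)=a\quad\text{and}\quad m(m(a,b,c),b,d)=m(a,b,m(c,b,d)).$$
A set $C\subset M$ is {\em convex} if $m(C,C,M)\subset C$. We need two standard facts \cite[\S2]{Ro}. Finitely many pairwise intersecting convex sets have a common point. Two disjoint convex sets can be enlarged to complementary convex sets.

A compact median algebra is assumed to be Hausdorff with continuous $m$, and groups act on it by continuous automorphisms. It is {\em locally convex} if each point has a base of convex neighborhoods. A {\em cube} is a closed subalgebra topologically isomorphic to $\{0,1\}^I$ with coordinatewise majority, where $I$ is any set, possibly empty. For example, each $\Tau_K$ is a cube. The superextension $\lambda(X)$ is a closed subalgebra of $\{0,1\}^{\mathsf P(X)}$ and hence is locally convex. The group $X$ acts on it by left shifts.

\begin{proof}[Proof of Theorem~\ref{A}] $(1)\Ra(2)$ The non-isolated vertices of $\mathsf G(X)$ are exactly the pretwin sets. Since $\mathsf G(X)$ is bipartite, each component containing an edge splits uniquely into two {\em sides}. Let $\sigma(A)$ be the side containing a pretwin set $A$, and let $\sigma^*$ be the side opposite to $\sigma$. Then $\sigma(X\setminus A)=\sigma(A)^*$. Pretwin sets $A\subset B$ lie on the same side, because both are adjacent to $X\setminus B$. In particular, $X\setminus A\subset yA$ implies $y\sigma(A)=\sigma(A)^*$. So for each side $\sigma$ the set
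$$\Fix^-(\sigma)=\{x\in X:x\sigma=\sigma^*\}$$
is a 2-cogroup, and its square is the stabilizer of $\sigma$.

In each $X$-orbit of sides choose a side $\sigma$ and a 2-cogroup $K(\sigma)\in\tK$ with $\Fix^-(\sigma)\subset K(\sigma)$. For $C=(C_K)\in\prod_{K\in\tK}\Tau_K$ define
$$f_C(A)=\begin{cases}xC_{K(\sigma)}&\text{if $A$ is pretwin and $\sigma(A)=x\sigma$ for a chosen side $\sigma$},\\ f_0(A)&\text{if $A$ is not pretwin}.\end{cases}$$
The inclusion $\Fix^-(\sigma)\subset K(\sigma)$ shows that $f_C$ is well defined and commutes with complementation. It clearly commutes with shifts. To check monotonicity, let $A\subset B$. If both sets are pretwin, then $f_C(A)=f_C(B)$. Otherwise the monotonicity of $f_0$ gives $f_0(A)=\emptyset$ or $f_0(B)=X$, and so $f_C(A)=\emptyset$ or $f_C(B)=X$. Thus $f_C\in\Enl(\mathsf P(X))$.

For $g\in\Enl(\mathsf P(X))$ we have $g\circ f_C=f_{g(C)}$, where $g(C)=(g(C_K))_K$. So the set $\mathsf L$ of all functions $f_C$ is a left ideal.

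Let $K\in\tK$ and $A\in\Tau_K$, and write $\sigma(A)=x_A\sigma$ for a chosen side $\sigma$. Then
$$x_A^{-1}Kx_A\subset\Fix^-(\sigma)\subset K(\sigma).$$
The maximality of $K$ and the choice of $\tK$ give $K(\sigma)=K$ and $x_A\in\Stab(K)$. Hence $f_C(A)=x_AC_K$ for every $C$. This formula shows that $\Phi_{\tK}$ is injective on $\mathsf L$ and that $\Phi_{\tK}(\mathsf L)$ is a left ideal of $\prod_K\End(\Tau_K)$. It also shows that for any $C,C'$ we have $f_{C''}\circ f_C=f_{C'}$, where $C''_K=x_{C_K}^{-1}C'_K$. So the left ideals $\mathsf L$ and $\Phi_{\tK}(\mathsf L)$ are minimal. The last paragraph of Section~\ref{s2} extends the conclusion to all minimal left ideals.
\smallskip

$(2)\Ra(3)$ Right shifts of $\lambda(X)$ preserve medians. So a minimal left ideal $\mathsf L$ is a closed $X$-invariant median subalgebra. By (2), its image is a product of minimal left ideals of the semigroups $\End(\Tau_K)$. Hence for suitable $B_K\in\Tau_K$ the map $\LL\mapsto(\Phi_\LL(B_K))_K$ is a homeomorphism of $\mathsf L$ onto the cube $\prod_K\Tau_K$. This map preserves medians.
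\smallskip

$(3)\Ra(4)$ Let $X$ act on $M$ and fix $z\in M$. We extend the orbit map to $\lambda(X)$ by a standard construction of convexity theory, cf.\ \cite{vdV}.

Given distinct $u,v\in M$, enlarge disjoint convex neighborhoods of them to complementary convex sets and take closures. This gives closed convex sets $C,C'$ with
\begin{equation}\label{sep}
C\cup C'=M,\quad v\notin C,\quad u\notin C'.
\end{equation}
For $\LL\in\lambda(X)$ let $\mathcal C_\LL$ be the family of closed convex sets $C$ with $\{x:xz\in C\}\in\LL$. This family is linked, so it has a common point. In (\ref{sep}) one of the sets $C,C'$ belongs to $\mathcal C_\LL$, so the common point is unique. Denote it by $\pi(\LL)$.

The map $\pi:\lambda(X)\to M$ is equivariant. If $u=\pi(\LL)\ne v$, then in (\ref{sep}) we have $C\in\mathcal C_{\LL'}$, and hence $\pi(\LL')\in C$, for all $\LL'$ near $\LL$. So $\pi$ has closed graph and is continuous. Each member of $\mathcal C_{m(\LL_1,\LL_2,\LL_3)}$ contains two of the points $\pi(\LL_i)$ and therefore contains the median of all three. So $\pi$ preserves medians.

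It remains to see that the image of an invariant cube $\{0,1\}^I$ is a cube. The kernel of $\pi$ on it is a congruence of this Boolean lattice. The class of zero is a closed ideal, so it consists of all points supported in some set $J\subset I$. The image is then isomorphic to $\{0,1\}^{I\setminus J}$.
\smallskip

$(4)\Ra(5)$ An automorphism of a cube is a permutation of coordinates followed by a translation, so it preserves the Haar measure.
\smallskip

$(5)\Ra(1)$ Let $\mu$ be an invariant probability measure on $\lambda(X)$, and put $A^+=\{\LL:A\in\LL\}$. If $X\setminus A\subset yA$, then $1-\mu(A^+)\le\mu(A^+)$. So $\mu(A^+)\ge\frac12$ for every 2-large set $A$. For adjacent sets $A,B$ the sets $A^+,B^+$ are disjoint, and hence complementary up to a null set. An odd cycle would make some $A^+$ equal to its own complement up to a null set, which is impossible.
\end{proof}

\section{Subgroups and products of twinic groups}

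In this section we prove Theorem~\ref{C}.

\begin{lemma}\label{sub} Let $\I$ be a twinic ideal on $X$, let $H\subset X$ be a subgroup, and let $T$ meet each coset $Hx$ once. Then $\{A\subset H:AT\in\I\}$ is a twinic ideal on $H$.
\end{lemma}

\begin{proof} The map $A\mapsto AT$ is an $H$-equivariant homomorphism of Boolean algebras $\mathsf P(H)\to\mathsf P(X)$.
\end{proof}

Fix a sufficiently large odd number $q$. We use the Novikov--Adian theorem in the following form, see \cite[Ch.~IV]{Ad} or \cite[Lemma 5.5]{Ol82}. {\em In a free Burnside group of exponent $q$ and of any rank, a non-empty reduced word with no non-empty subword of the form $UU$ is non-trivial.}

Let $B$ be the free Burnside group of exponent $q$ on the generators $x_{j,p}$, where $j\in\{1,2,3\}$ and $p\in\IZ$. Put $x_j=x_{j,0}$ and
$$Y=B\rtimes\la t\ra,\qquad tx_{j,p}t^{-1}=x_{j,p+1}.$$
The group $Y$ is generated by $x_1,x_2,x_3,t$. It has periodic commutators, so it is twinic by \cite[6.3]{BG}. A set $U$ is called {\em $g$-wandering} if the sets $g^pU$, $p\in\IZ$, are pairwise disjoint.

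\begin{lemma}\label{wander} There are $t$-wandering sets $U_1,U_2,U_3\subset Y$ with $Y=\bigcup_jx_jU_j$.
\end{lemma}

\begin{proof} Let $H_j=x_j\la t\ra x_j^{-1}$. We first show that each non-empty finite set $E\subset Y$ contains a point $z$ with $H_jz\cap E=\{z\}$ for some $j$.

Suppose not. By Thue's theorem \cite[Ch.~2]{Lo} there is an infinite square-free sequence $j_1,j_2,\dots$ in $\{1,2,3\}$. Choose $z_0,z_1,\ldots\in E$ with $z_{i-1}z_i^{-1}=x_{j_i}t^{d_i}x_{j_i}^{-1}$ and $d_i\ne0$. There are $k<l$ with $z_k=z_l$. Multiplying these equalities and moving the powers of $t$ to the right, we obtain in $B$ the relation
$$\prod_{i=k+1}^{l}x_{j_i,p_{i-1}}x_{j_i,p_i}^{-1}=e,\qquad\text{where } p_i=d_{k+1}+\dots+d_i.$$
This word is reduced, since $p_{i-1}\ne p_i$ and $j_i\ne j_{i+1}$. Its signs alternate, so in any subword $UU$ the length of $U$ is even. The positive letters of $UU$ would then give a square in the sequence $(j_i)$. So the word is square-free, contrary to the Novikov--Adian theorem.

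Now remove such a point $z$, color the rest of $E$ by induction, and give $z$ the color $j$. We get a 3-coloring of $E$ in which each right coset of $H_j$ contains at most one point of color $j$. By compactness the whole group has such a coloring $Y=W_1\cup W_2\cup W_3$. Put $U_j=x_j^{-1}W_j$.
\end{proof}

The second factor is a subgroup of the unrestricted wreath product $Y^\IZ\rtimes\la a\ra$, where $a$ shifts the coordinates. Let $N\subset Y^\IZ$ be the group of finitely supported sequences with values in $B$, and let $\tau=(t^{(-1)^i})_{i\in\IZ}$. Then $a\tau a^{-1}=\tau^{-1}$. Put
$$Z=N\rtimes\la\tau,a\ra.$$
We identify $B$ with the zeroth coordinate of $N$, so that $Z$ is generated by $x_1,x_2,x_3,\tau,a$. Let $\chi:Z\to\IZ$ be the exponent of $a$. Conjugation by $g\in Z$ shifts the support of each element of $N$ by $\chi(g)$.

\begin{theorem}\label{product} The groups $Y$ and $Z$ are twinic, but $Y\times Z$ is not.
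\end{theorem}

\begin{proof} Let $\Omega$ be a minimal non-empty closed $Z$-invariant subset of $\beta(Z)$.

\begin{claim}\label{rec} If $\chi(g)\ne0$, then no non-empty open set $W\subset\Omega$ is $g$-wandering.
\end{claim}

\begin{proof} Suppose that $W$ is $g$-wandering. Replacing $g$ by $g^2$, we may assume that $g$ lies in the subgroup $Z'=N\la\tau,a^2\ra$ of index 2. Since $Z'/N$ is abelian, $N\la g\ra$ is normal in $Z'$. In a minimal flow, the union of the minimal sets of a normal subgroup is invariant and hence dense. Applying this twice, we find an $N\la g\ra$-minimal set $\Omega_0$ that meets $W$.

By minimality, $\Omega_0\subset\bigcup_{j=1}^kv_jg^{p_j}W$ for some $v_j\in N$ and $p_j\in\IZ$. Put $V=\bigcup_jg^{p_j}W$. Take a large $r$, and for $0\le l\le k$ put
$$V_l=g^{rl}V\quad\text{and}\quad v_{j,l}=g^{rl}v_jg^{-rl}.$$
The sets $V_l$ are pairwise disjoint, and $\Omega_0\subset\bigcup_jv_{j,l}V_l$ for each $l$. For $l\ne l'$ the elements $v_{j,l}$ and $v_{j',l'}$ have disjoint supports and commute.

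Fix $\omega\in\Omega_0$. To each tuple $(j_0,\dots,j_k)\in\{1,\dots,k\}^{k+1}$ assign the point $v_{j_0,0}^{-1}\cdots v_{j_k,k}^{-1}\omega$. If all entries except $j_l$ are fixed, some value of $j_l$ puts this point in $V_l$. So each of the $k+1$ disjoint sets $V_l$ receives at least $k^k$ of the $k^{k+1}$ tuples, a contradiction.
\end{proof}

We show that the ideal of all sets whose closure in $\beta(Z)$ misses $\Omega$ is twinic. Let $A\subset\Omega$ be clopen with $xA\subset\Omega\setminus A\subset yA$. We must prove that $s=y^{-1}x$ fixes $A$. We have $x^{\pm1}A\subset\Omega\setminus A$ and $y^{\pm1}(\Omega\setminus A)\subset A$, so all four elements $y^{\pm1}x^{\pm1}$ map $A$ into itself. It suffices to find $s'$ with $s'A\subset A$ and $ss'A=A$, for then $A\subset sA\subset A$.

If $\chi(x)=\chi(y)=0$, take $s'=yx^{-1}$. The commutator $ss'$ belongs to $N$ and has finite order. It maps $A$ into itself and therefore onto itself. Otherwise, one of the choices $s'=e$, $s'=yx$ gives $\chi(ss')\ne0$. The open set $A\setminus ss'A$ is $ss'$-wandering, so it is empty by Claim~\ref{rec}. Thus $Z$ is twinic.

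Now suppose that $\I$ is a twinic ideal on $Y\times Z$. Consider the subgroup
$$H=\{\bar\tau^p\bar a^l:p,l\in\IZ\},\quad\text{where }\bar\tau=(e,\tau),\;\;\bar a=(t,a).$$
The set $A=\{\bar\tau^p\bar a^l:p>0\}$ satisfies $\bar aA\subset H\setminus A=\bar\tau\bar aA$ and $e\in\bar\tau\bar aA\setminus\bar aA$. So every twinic ideal on $H$ contains $\{e\}$. By Lemma~\ref{sub}, $\I$ contains every set that meets each right coset of $H$ at most once.

The subgroup $B\rtimes\la\tau\ra$ of $Z$ is a copy of $Y$. Multiplying the copies of $U_1,U_2,U_3$ by a right transversal of this subgroup, we get $\tau$-wandering sets $U'_j\subset Z$ with $Z=\bigcup_jx_jU_j'$. If $U_i\times U_j'$ meets its shift by $\bar\tau^p\bar a^l=(t^l,\tau^pa^l)$, then $l=0$ and consequently $p=0$. So the nine sets $U_i\times U_j'$ belong to $\I$. Their shifts by the elements $(x_i,x_j)$ cover $Y\times Z$, a contradiction.
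\end{proof}

The group $Y\times Z$ is bipartite by Proposition~\ref{twinic} and Theorem~\ref{ext}. This completes the proof of Theorem~\ref{C}.

\section{Groups of prescribed odd girth}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{values} For every odd $n\ge3$ there is an $n$-generated group $X$ with $\og(X)=n$.
\end{theorem}

We follow Ol'shanskii's method of successive hyperbolic quotients \cite{Ol93}. Quotients that preserve an infinite quasiconvex set were constructed by Minasyan \cite{Mi}. Here we must also preserve the odd girth of a graph on the boundary, because this is what supplies the next relator.

We use standard properties of hyperbolic groups freely, see \cite{GH}. For an element $h$ of infinite order, $h^+$ and $h^-$ denote its attracting and repelling points in the boundary. We need the following Greendlinger lemma. It is obtained by applying \cite[Lemmas 4.1, 6.6, 6.7]{Ol93} to a power of $h$ that generates a normal subgroup of the maximal elementary subgroup containing $h$; see also \cite{De}.

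\begin{theorem}[Ol'shanskii, Delzant]\label{green} Let $h$ be an element of infinite order in a hyperbolic group $G$ with a fixed finite generating set. There are a constant $D$ and infinitely many $r\in\IN$ such that the normal closure $R$ of $h^r$ has the following properties. The group $G/R$ is hyperbolic. For each $\kappa\in R\setminus\{e\}$, every geodesic from $e$ to $\kappa$ passes within distance $D$ of two points $x$ and $xh^s$ with $s\ge0.9r$.
\end{theorem}

Fix an odd $n\ge3$ and the free group $F$ with basis $(y_i)_{i\in\IZ_n}$. Cayley graphs of quotients of $F$ are taken with respect to these generators. A finite or infinite path is {\em legal} if all its finite subpaths are labeled by legal words in $(y_i)$. Single edges are legal, and so are shifts and reversals of legal paths.

Let $G$ be a hyperbolic quotient of $F$ in which all legal paths are geodesic. Call two points of $\partial G$ {\em adjacent} if they are the ends of a bi-infinite legal path, which we call a {\em legal line}. Adjacency is a closed relation on the set of pairs of distinct points. Indeed, lines whose ends converge to two distinct points all meet a fixed ball, and a subsequence of them converges to a legal line. We call $G$ {\em admissible} if, in addition, the adjacency graph on $\partial G$ has no closed walk of odd length less than $n$.

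\begin{lemma}\label{base} The group $F$ is admissible.
\end{lemma}

\begin{proof} Legal words are reduced and hence geodesic. Let $m<n$, and let legal lines $\ell_s$ join $\xi_s$ to $\xi_{s+1}$ for $s\in\IZ_m$. Each edge of the Cayley tree splits the boundary in two, so it lies on an even number of the lines $\ell_s$.

Fix a vertex $v$, and let $i_s\in\IZ_n$ be the index of the first letter of the ray from $v$ to $\xi_s$. Then $i_{s+1}=i_s\pm1$ if $v\in\ell_s$, and $i_{s+1}=i_s$ otherwise. A closed walk of length less than $n$ on an $n$-cycle has even length. So $v$ also lies on an even number of the lines.

Take a finite subtree meeting all the lines. It meets each of them in a path, which has one more vertex than it has edges. Summing over $s$ expresses $m$ as a difference of two even numbers.
\end{proof}

\begin{lemma}\label{find} Let $(z_i)_{i\in\IZ_m}$ be an $m$-frame in an admissible group, where $m<n$. Then some cyclically legal word in $(z_i)$ represents an element $h$ of infinite order such that $h^-$ and $h^+$ are not adjacent.
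\end{lemma}

\begin{proof} Positive powers of cyclically legal words are cyclically legal, so all these words have infinite order. Suppose that each of them has adjacent fixed points. Put $u_i=z_iz_{i+1}$. For all $p,p'\ge1$ the word
$$u_{i+1}^pu_i^{-p'}=(z_{i+1}z_{i+2})^p(z_{i+1}^{-1}z_i^{-1})^{p'}$$
is cyclically legal. We show that $u_i^+$ is adjacent to $u_{i+1}^+$ for every $i$, which contradicts admissibility.

If $u_i$ and $u_{i+1}$ share a fixed point, then $u_{i+1}^p=u_i^{\pm p'}$ for some $p,p'\ge1$. The plus sign is excluded because $(z_i)$ is a frame. So $u_{i+1}^+=u_i^-$, and this point is adjacent to $u_i^+$.

Otherwise put $h_p=u_{i+1}^pu_i^{-p}$. By north--south dynamics, $h_p^+\to u_{i+1}^+$ and $h_p^-\to u_i^+$ as $p\to\infty$. It remains to recall that adjacency is closed.
\end{proof}

\begin{lemma}\label{step} Let $G$ be admissible, and let $h\in G$ be an element of infinite order such that $h^-$ and $h^+$ are not adjacent. Then for some $r\ge1$ the quotient $\bar G$ of $G$ by the normal closure $R$ of $h^r$ is admissible.
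\end{lemma}

\begin{proof} Fix $\Delta\in\IN$ such that any two geodesic rays in $G$ with a common end contain vertices at distance at most $\Delta$. Put $k=n(\Delta+1)\ge6$. We take $r$ from Theorem~\ref{green}, so that $\bar G$ is hyperbolic.

By the Morse lemma and the thinness of geodesic polygons, there is a constant $\rho$, independent of $r$, with the following property. For a path $P$ and $x\in G$ write $J_x(P)=\{j\in\IZ:d(xh^j,P)\le\rho\}$.
\begin{itemize}
\item[(a)] If a broken geodesic with at most $k$ sides joins two distinct points of one coset of $R$, then for some $x$ the sets $J_x(P)$ of its sides cover all integers in $[0,0.9r]$.
\end{itemize}
We need two estimates for these sets.
\begin{itemize}
\item[(b)] There is $C$, independent of $r$, such that $|J_x(P)|\le C$ for all $x$ and all legal paths $P$.
\item[(c)] For large $r$, if the label of $P$ is geodesic in $\bar G$, then $|J_x(P)|\le0.6r+1$.
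\end{itemize}

If (b) fails, then after shifting we get legal paths passing within $\rho$ of $h^{-j}$ and $h^{j'}$, with $j,j'\to\infty$. By the Morse lemma they stay uniformly close to the intermediate powers of $h$. A subsequence converges to a legal line with ends $h^-$ and $h^+$, contrary to the hypothesis.

To prove (c), let $j,j+s\in J_x(P)$. Since $h^s=h^{s-r}$ in $\bar G$, the word lengths in $G$ satisfy $|h^s|\le|h^{s-r}|+4\rho$. Put $\theta=\lim_{i\to\infty}|h^i|/i>0$. There is $c$ such that $\theta|i|\le|h^i|\le1.2\,\theta|i|+c$ for all $i$. If $s\ge0.6r$, then $|s-r|\le\frac23s$, and so $\theta s\le0.8\,\theta s+c+4\rho$. This is impossible for large $r$.

Fix $r$ so large that (c) holds and $kC+1<0.3r$. By (a) and (b),
\begin{equation}\label{inj}
\text{no product of at most $k$ legal words belongs to }R\setminus\{e\}.
\end{equation}
Let $w$ be a legal word, and let $p$ be a word that is geodesic in $\bar G$ and equal to $w$ in $\bar G$. By (a)--(c), $w=p$ already in $G$, so $p$ is not shorter than $w$. Thus legal paths are geodesic in $\bar G$.

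\begin{claim}\label{lift} Two legal rays in $\bar G$ with a common end have lifts to $G$ with a common end.
\end{claim}

\begin{proof} Let $\ell,\ell'$ be the rays, and let $P$ be a geodesic from $\ell'(0)$ to $\ell(0)$. For some constant $E$, each vertex $\ell(i)$ is joined to a vertex of $\ell'$ by a geodesic $Q_i$ of length at most $E$. Lift to $G$ the quadrilateral that follows $P$, $\ell$ and $Q_i$ and returns along $\ell'$. We use the same starting point for all $i$, and the same names for the lifted sides.

Suppose that the lift is not closed, and take $x$ from (a). By (b) and (c), both $J_x(P)$ and $J_x(Q_i)$ meet $[0,0.9r]$. Hence $d(P,Q_i)\le2\rho+r|h|$ in $G$. On the other hand, $d(P,Q_i)\ge i-|P|-E$. So the lift is closed for all large $i$, and the lifted rays have a common end.
\end{proof}

Now consider a closed walk of length $m<n$ in $\partial\bar G$, formed by legal lines $\ell_1,\dots,\ell_m$. Put $\ell_{m+1}=\ell_1$. By Claim~\ref{lift} we can successively choose lifts $\tilde\ell_1,\dots,\tilde\ell_{m+1}$ so that each begins at the boundary point where the previous one ends. Then $\tilde\ell_{m+1}=\kappa\tilde\ell_1$ for some $\kappa\in R$.

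A vertex $v\in\tilde\ell_1$ is joined to $\kappa v$ by $m+1$ legal segments and $m$ paths of length at most $\Delta$. So $v^{-1}\kappa v$ is a product of at most $m+1+m\Delta\le k$ legal words, and $\kappa=e$ by (\ref{inj}). We have obtained a closed walk of length $m$ in $\partial G$. Since $G$ is admissible, $m$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}] For $n=3$ take $X=F$. For $n\ge5$ enumerate all tuples of elements of $F$ whose length $m$ is odd and satisfies $3\le m<n$. Starting from Lemma~\ref{base}, we construct successive admissible quotients $F=G_0\to G_1\to\cdots$.

If the $s$-th tuple is not a frame in $G_s$, put $G_{s+1}=G_s$. Otherwise choose $h$ by Lemma~\ref{find}, and let $G_{s+1}$ be the quotient given by Lemma~\ref{step}. The word $h^r$ is cyclically legal in this tuple. So the tuple is not a frame in any quotient of $G_{s+1}$.

The direct limit $X$ of the groups $G_s$ therefore contains no $m$-frame with $m<n$. Non-empty legal words in $(y_i)$ are geodesic in every $G_s$, and hence non-trivial in $X$. So $(y_i)$ is an $n$-frame in $X$, and $\og(X)=n$ by Proposition~\ref{frame}.
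\end{proof}

For $n\ge5$ this group does not contain $F_2$, by Proposition~\ref{free}. Nevertheless, the proof of Theorem~\ref{A} shows that its action on $\lambda(X)$ has no invariant cube and no invariant probability measure.

\section{Some Open Problems}

Our construction for $n\ge5$ uses infinitely many relations.

\begin{problem} Is there a finitely presented group $X$ with $3<\og(X)<\infty$?
\end{problem}

Solvable groups and groups of finite exponent are bipartite.

\begin{problem} Is every group satisfying a non-trivial law bipartite?
\end{problem}

\end{document}
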